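\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{nota}[theo]{Notation}
\newtheorem{exam}[theo]{Example}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\SG}{\mathfrak{S}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\OSp}{OSp}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\inn}{in}

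\title[Poincar\'e series of orthosymplectic invariants]{Koszul homology and Poincar\'e series for rings of orthogonal, symplectic and orthosymplectic invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the coordinate ring of the variety of complex symmetric, or skew-symmetric, matrices of bounded rank has a rational Poincar\'e series, and we compute this series for every size and every rank. The result holds more generally for the equivariant ideals attached to rectangular partitions with a side of length at most two. These include the non-reduced rings of invariants of the supergroup $\OSp(1|2n)$. The main step is to show that the Koszul homology of each of these rings, graded by its linear strands, is a Koszul algebra.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Poincar\'e series of a standard graded commutative $\CC$-algebra $R$ is
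\[
P^R(t,u):=\sum_{p,j\geq 0}\dim\Tor_p^R(\CC,\CC)_j\,t^pu^j .
\]
It records the minimal free resolution of the residue field, which is infinite unless $R$ is a polynomial ring. Serre and Kaplansky asked whether $P^R(t,1)$ is always a rational function. Anick \cite{Anick} showed that it is not, and so the question has to be decided separately for each family of rings. We refer to \cite{AvIFR} for a survey.

Two basic families come from invariant theory. Let $E$ be a complex vector space of dimension $N$, and let $V$ be an orthogonal or a symplectic space with isometry group $G$. By the fundamental theorems of invariant theory, $\Sym(E\otimes V)^G$ is the quotient of $\Sym(\Sym^2E)$ by the $d\times d$ minors of the generic symmetric matrix when $G=\mathrm{O}(d-1)$. When $G=\Sp(2d-2)$, it is the quotient of $\Sym(\Lambda^2E)$ by the $2d\times 2d$ Pfaffians of the generic skew-symmetric matrix.

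The \emph{finite} resolutions of these rings were found by J\'ozefiak, Pragacz and Weyman. We write $\Sch_\lambda$ for the Schur functor of a partition $\lambda$, and $(a\,|\,b)$ for the partition with Frobenius coordinates $a=(a_1>\dots>a_s\geq0)$ and $b=(b_1>\dots>b_s\geq 0)$. The integer $s$ is its \emph{rank}. We set $|a|:=\sum_k a_k$ and $a+c:=(a_1+c,\dots,a_s+c)$.

\begin{theo}[\cite{JPW}; see {\cite[Sections 6.3 and 6.4]{Weyman}}]\label{JPW}
Let $R=S/I$ be one of the two rings above, where $S$ is the ambient polynomial ring. As a $\GL(E)$-module,
\[
\Tor^S_i(R,\CC)\cong
\begin{cases}
\bigoplus_{s\text{ even},\ |a|=i}\ \Sch_{(a\,|\,a+d-2)}E&\text{ for minors,}\\[2pt]
\bigoplus_{s\geq 0,\ |a|+s=i}\ \Sch_{(a\,|\,a+2d-1)}E&\text{ for Pfaffians.}
\end{cases}
\]
\end{theo}

Less is known about the resolution of $\CC$ over $R$. For $d=2$ we obtain the second Veronese ring and the Pl\"ucker algebra of $\mathrm{Gr}(2,N)$. Both are Koszul \cite{BM,Kempf}, so $P^R$ is determined by the Hilbert series. In codimension at most three, rationality follows from general theorems \cite{Wiebe,AKM}; see \cite{HS} for early computations with determinantal rings. To our knowledge the remaining cases, where $d\geq3$ and the codimension is at least six, have been open.

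In these cases we need the product on the Koszul homology $\Tor^S(R,\CC)$ as well as its additive structure. This product has been studied for $d=2$.

\begin{theo}[\cite{GKR}]\label{GKR}
The Koszul homology of the Pl\"ucker algebra of $\mathrm{Gr}(2,N)$, graded by its linear strands, is a Koszul algebra.
\end{theo}

\begin{theo}[\cite{CKR}]\label{CKR}
The Koszul homology of the second Veronese ring is generated by its lowest linear strand.
\end{theo}

\section{Main results}

In this paper we extend Theorems \ref{GKR} and \ref{CKR} to every $d$, and we deduce a formula for $P^R$. We also treat certain non-reduced rings, which we now describe.

Let $\p$ be $\Sym^2E$ or $\Lambda^2E$, with its standard spanning set $x_{ij}=\pm x_{ji}$, and put $S:=\Sym(\p)$. The $\GL(E)$-module $S$ is multiplicity free. Its summands are the $\Sch_\alpha E$ such that $\alpha$ has even rows (for $\Sym^2E$) or even columns (for $\Lambda^2E$). Let $I_\alpha$ be the ideal generated by such a summand.

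\begin{defn}
A partition $\alpha$ as above is \emph{thin} if it is a rectangle with $2d\geq4$ boxes whose shorter side has length $\varepsilon\in\{1,2\}$.
\end{defn}

The thin partitions fall into the six types of Table \ref{Tab}. In each type, $I_\alpha$ is generated by the $\GL(E)$-orbit of the indicated polynomial of degree $d$. Here $\det_k$ and $\Pf_k$ refer to the upper left $k\times k$ submatrix of $(x_{ij})$. Types I and II are the rings of the Introduction.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
Type&$\p$&$\alpha$&Generator&$\varepsilon$&$\lambda$&$i(\lambda)$\\
\hline
I&$\Sym^2E$&$(2^d)$&$\det_d$&$2$&$(a\,|\,a+d-2)$&$|a|$\\
\hline
II&$\Lambda^2E$&$(1^{2d})$&$\Pf_{2d}$&$1$&$(a\,|\,a+2d-1)$&$|a|+s$\\
\hline
III&$\Lambda^2E$&$(2^d)$, $d$ even&$\Pf_d^{\,2}$&$2$&$(a\,|\,a+d-2)$&$|a|$\\
\hline
I$'$&$\Lambda^2E$&$(d,d)$&$x_{12}^d$&$2$&$(a+d-2\,|\,a)$&$|a|$\\
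\hline
II$'$&$\Sym^2E$&$(2d)$&$x_{11}^d$&$1$&$(a+2d-1\,|\,a)$&$|a|+s$\\
\hline
III$'$&$\Sym^2E$&$(d,d)$, $d$ even&$\det_2^{\,d/2}$&$2$&$(a+d-2\,|\,a)$&$|a|$\\
\hline
\end{tabular}
\vspace{3mm}
\caption{Thin partitions}\label{Tab}
\end{table}

Fix a thin $\alpha$. For $\sigma\geq0$, let $\PP_\sigma$ be the set of partitions $\lambda$ of rank $s=\varepsilon\sigma$ that have the form given in the table. Thus $\PP_0=\{\varnothing\}$, and in every type
\begin{equation}\label{strand}
\tfrac12|\lambda|=i(\lambda)+(d-1)\sigma,\qquad(\lambda\in\PP_\sigma).
\end{equation}
Put $R:=S/I_\alpha$ and $H:=\Tor^S(R,\CC)$, and define the strands of $H$ by
\[
H^{(\sigma)}:=\bigoplus_{i\geq0}\Tor_i^S(R,\CC)_{i+(d-1)\sigma}.
\]
Clearly $H^{(\sigma)}H^{(\tau)}\subseteq H^{(\sigma+\tau)}$. Recall that a connected graded algebra $A$ is \emph{Koszul} if $\Tor_p^A(\CC,\CC)$ is concentrated in degree $p$ for every $p$. Such an algebra is generated in degree one and has quadratic relations.

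\begin{theo}[Koszul homology]\label{MainA}
Let $\alpha$ be thin. Then $H=\bigoplus_{\sigma\geq0}H^{(\sigma)}$ and
\[
H^{(\sigma)}\cong\bigoplus_{\lambda\in\PP_\sigma}\Sch_\lambda E,
\]
where $\Sch_\lambda E$ lies in homological degree $i(\lambda)$. With the grading by $\sigma$, the algebra $H$ is Koszul.
\end{theo}

\begin{theo}[Poincar\'e series]\label{MainB}
Let $\alpha$ be thin. Then
\[
P^R(t,u)=\frac{(1+tu)^{\dim\p}}{\displaystyle\sum_{\sigma\geq0}(-t)^\sigma\sum_{\lambda\in\PP_\sigma}\dim(\Sch_\lambda E)\,t^{i(\lambda)}u^{|\lambda|/2}}\,.
\]
The denominator is a polynomial. In particular, every symmetric determinantal ring and every Pfaffian ring over $\CC$ has a rational Poincar\'e series.
\end{theo}

\begin{exam}
In Type II with $N=2d+2$, the codimension is six and the denominator at $u=1$ is
\[
1-\tbinom N2t^2-(N^2-1)t^3-\tbinom{N+1}2t^4+\tbinom{N+1}2t^5+(N^2-1)t^6+\tbinom N2t^7-t^9 .
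\]
For $N=6$ this equals $(1+t)^6(1-6t+6t^2-t^3)$, as the Koszul property and the Hilbert series of $\mathrm{Gr}(2,6)$ require. For the $6\times6$ Pfaffians of an $8\times8$ matrix we get
\[
P^R(t,1)=\frac{(1+t)^{28}}{1-28t^2-63t^3-36t^4+36t^5+63t^6+28t^7-t^9}\,.
\]
\end{exam}

\begin{rema}
In Section \ref{SecOsc} we realize the ring of Type III$'$ with $d=2n+2$ as the algebra generated by the quadratic invariants of $\OSp(1|2n)$ in $\Sym(E\otimes\CC^{1|2n})$. By \cite{LZ} this is the full ring of invariants, although we do not use this fact. We make no claim about positive characteristic, or about rectangles whose sides both exceed two.
\end{rema}

The proof of Theorem \ref{MainA} runs as follows. We cut each $\lambda\in\PP_\sigma$ into $\sigma$ blocks, each made of $\varepsilon$ consecutive diagonal hooks. We show that $H$ is Koszul as soon as the products which reassemble these blocks are non-zero. The idea of cutting along diagonal hooks, and the name ``hook algebra'', are due to Gorodentsev, Khoroshkin and Rudakov \cite{GKR}. We need a version with blocks of several hooks, and we prove it using Young's seminormal basis.

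To see that the products are non-zero, we exchange symmetric and exterior powers. This turns the rings of Types I and II, which lie in oscillator representations, into rings which lie in spinor representations. There the homology is represented by monomial cycles, as in Kostant's theorem \cite{Kostant}. A related passage from determinantal rings to finite dimensional modules appears in \cite{EW}. For Type III$'$ we use the tensor product of an oscillator and a spinor representation. Theorem \ref{MainB} then follows from a spectral sequence that collapses for degree reasons. For quadratic algebras, this last step is close to the work of Myers \cite{Myers}.

Section \ref{SecGen} introduces hook algebras, and Section \ref{SecKos} shows that they are Koszul. Section \ref{SecSpin} treats Types I, II, I$'$ and II$'$. Section \ref{SecOsc} treats the other two types and completes the proof of Theorem \ref{MainA}. Theorem \ref{MainB} and some consequences are proved in Section \ref{SecPoin}.

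\section{Generalities on polynomial functors and hook algebras}\label{SecGen}

The Koszul complex of $R$ is the dg algebra $K:=R\otimes\Lambda(\p)$. We denote its exterior generators by $\xi_{ij}$, so that $\partial\xi_{ij}=x_{ij}$. Its homology algebra is $H$.

All of $S$, $R$, $K$ and $H$ are direct sums of Schur functors applied to $E$, and their structure maps are natural in $E$. To check a statement involving finitely many partitions, we may therefore take $N$ as large as we wish.

\begin{rema}\label{transp}
The category of polynomial functors has an exact monoidal autoequivalence, called \emph{transposition}, which takes $\Sch_\lambda$ to the Schur functor of the conjugate partition. It preserves the symmetry of the tensor product on functors of even degree, and it takes the algebra $\Sym(E\otimes V)$ to $\Lambda(E\otimes V)$; see \cite{SS}. Hence it carries the algebras $S,R,K,H$ of Types I, II, III to those of Types I$'$, II$'$, III$'$, and conversely.
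\end{rema}

\begin{nota}
For a partition $\lambda$ and an integer $s\geq 0$, let $\out_s(\lambda)$ be the partition formed by the boxes $(i,j)$ of $\lambda$ with $\min(i,j)\leq s$. The remaining boxes form the translate by $(s,s)$ of a partition, which we call $\inn_s(\lambda)$. Since the skew shape $\lambda/\out_s(\lambda)$ is a translate of $\inn_s(\lambda)$, the Littlewood--Richardson coefficients satisfy
\begin{equation}\label{LR}
c^{\lambda}_{\out_s(\lambda),\,\kappa}=
\begin{cases}1&\text{ if }\kappa=\inn_s(\lambda),\\0&\text{ otherwise.}\end{cases}
\end{equation}
For $\mu=(a\,|\,b)$ and $\nu=(a'\,|\,b')$, put $\mu*\nu:=(a,a'\,|\,b,b')$. This is defined only when both concatenated sequences are strictly decreasing. If $\mu$ has rank $s$, then $\out_s(\mu*\nu)=\mu$ and $\inn_s(\mu*\nu)=\nu$.
\end{nota}

\begin{defn}\label{hook}
Let $\PP_1$ be any set of partitions of a fixed rank $\varepsilon\geq1$, and let $\PP_\sigma$ be the set of all partitions $\mu_1*\dots*\mu_\sigma$ with $\mu_k\in\PP_1$. A \emph{hook algebra} on $\PP_1$ is a graded associative unital algebra $H=\bigoplus_{\sigma\geq0}H^{(\sigma)}$ in the category of polynomial functors with the following properties:
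\begin{itemize}
\item[(H1)] $H^{(\sigma)}=\bigoplus_{\lambda\in\PP_\sigma}H_\lambda$, where $H_\lambda\cong\Sch_\lambda$.
\item[(H2)] Whenever $\mu*\nu$ is defined, the component $H_\mu\otimes H_\nu\to H_{\mu*\nu}$ of the product is non-zero.
\end{itemize}
\end{defn}

Nothing is assumed about the other components of the product. The sets $\PP_\sigma$ attached to a thin partition arise from $\PP_1$ in the way just described. Moreover, the transpose of a hook algebra is again a hook algebra.

\section{The Koszul property of hook algebras}\label{SecKos}

In this section $H$ is an arbitrary hook algebra.

\begin{nota}
Fix $M\geq1$. For $L\subseteq\{1,\dots,M\}$, let $H[L]$ be the weight space of $H(\CC^M)$ whose weight is the indicator function of $L$. The group $\SG(L)$ acts on $H[L]$ through permutation matrices, and $H_\lambda[L]$ is the Specht module of $\lambda$ when $|\lambda|=|L|$. If $L'$ is disjoint from $L$, then $\SG(L)$ acts trivially on $H[L']$, and $H[L]\,H[L']\subseteq H[L\sqcup L']$.

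Let $T$ be a standard tableau with set of entries $L$ and with shape in some $\PP_\sigma$. We write $T_{\leq k}$ for the shape formed by the boxes of $T$ with entries at most $k$. Cutting $T$ after every $\varepsilon$ diagonal hooks produces standard tableaux $T^1,\dots,T^\sigma$ with shapes in $\PP_1$. We call them the \emph{blocks} of $T$.

Let $U$ be a second such tableau, with entries disjoint from those of $T$. We write $T*U$ for the union of $T$ with the translate of $U$ by $(\varepsilon\sigma,\varepsilon\sigma)$. We call the pair $(T,U)$ \emph{nested} if $T*U$ is a standard tableau of partition shape. Adjacent boxes lie in equal or consecutive diagonal hooks, so this condition depends only on the last block of $T$ and the first block of $U$.
\end{nota}

We use Young's seminormal basis $\{v_T\}$ of $H[L]$, which has the following properties \cite{OV}.
\begin{itemize}
\item[(Y1)] For every $k$, the vector $v_T$ lies in the isotypic component of type $T_{\leq k}$ for the group $\SG(L\cap\{1,\dots,k\})$. This determines $v_T$ up to a scalar.
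\item[(Y2)] Let $i,i+1\in L$, and let $s_i$ be their transposition. If $s_iT$ is standard, then $s_iv_T=\beta v_T+\gamma v_{s_iT}$ with $\gamma\neq0$. Otherwise $s_iv_T=\pm v_T$.
\end{itemize}
By (Y1), a permutation $g$ that is increasing on $L$ takes $v_T$ to a non-zero multiple of $v_{gT}$.

\begin{lemma}\label{tri}
Let $T$ and $U$ be standard tableaux of shapes $\mu\in\PP_\sigma$ and $\nu\in\PP_\tau$, with disjoint sets of entries $L$ and $L'$. Write $v_Tv_U=\sum_Xc_Xv_X$.
\begin{enumerate}
\item If $c_X\neq0$, then $T_{\leq k}\subseteq X_{\leq k}$ for all $k$. If in addition the first $\sigma$ blocks of $X$ are those of $T$, then $X=T*U$.
\item If $(T,U)$ is nested, then $c_{T*U}\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix $k$, and let $\Gamma$ be the symmetric group on the elements of $L\sqcup L'$ that are at most $k$. By (Y1), the $\Gamma$-module generated by $v_Tv_U$ is a quotient of a sum of copies of the induction product of the Specht modules of $T_{\leq k}$ and $U_{\leq k}$. If $c_X\neq 0$, then $v_Tv_U$ has a non-zero $\Gamma$-isotypic component of type $X_{\leq k}$. Therefore
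\[
c^{X_{\leq k}}_{T_{\leq k},\,U_{\leq k}}\neq0,
\]
and in particular $T_{\leq k}\subseteq X_{\leq k}$. Under the additional hypothesis we have $T_{\leq k}=\out_{\varepsilon\sigma}(X_{\leq k})$. Then \eqref{LR} gives $U_{\leq k}=\inn_{\varepsilon\sigma}(X_{\leq k})$ for all $k$, which means that $X=T*U$.

(2) After an increasing relabelling, we may assume that $L\sqcup L'$ is an interval. Put $X:=T*U$. We argue by induction on the number of pairs $(\ell,\ell')\in L\times L'$ with $\ell'<\ell$.

Suppose that there is no such pair. By (H2), the map
\[
H_\mu[L]\otimes H_\nu[L']\to H_{\mu*\nu}[L\sqcup L']
\]
is non-zero. Its source is an irreducible $\SG(L)\times\SG(L')$-module, so it is injective. Hence $c_Y\neq0$ for some $Y$ of shape $\mu*\nu$. For $k\in L$, the shapes $T_{\leq k}\subseteq Y_{\leq k}$ have the same size and thus coincide. So the first $\sigma$ blocks of $Y$ are those of $T$, and $Y=X$ by (1).

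Otherwise there is $i\in L'$ with $i+1\in L$. In $X$, a box immediately to the right of or below a box of $U$ is again a box of $U$. So the boxes of $i$ and $i+1$ are not adjacent, and $s_iX=(s_iT)*(s_iU)$ is standard. Put $w:=v_{s_iT}\,v_{s_iU}$. By induction, $v_{s_iX}$ occurs in $w$. The vector $v_X$ does not occur in $w$. Indeed, the box of $X$ containing $i+1$ belongs to $(s_iT)_{\leq i}$ but not to $X_{\leq i}$, so (1) applies. By (Y2), it follows that $v_X$ occurs in $s_iw$. Finally, $s_iw$ is a non-zero multiple of $v_Tv_U$, because $s_i$ is increasing on $s_iL$ and on $s_iL'$.
\end{proof}

The next proof adapts Priddy's filtration argument \cite{Priddy} to multilinear weight spaces.

\begin{prop}\label{Koszul}
If $H$ is a hook algebra, then $H(E)$ is a Koszul algebra for every $E$.
\end{prop}

\begin{proof}
The reduced bar complex of $H$ is a complex of polynomial functors. It is therefore enough to fix $M$ and $\sigma\geq1$, and to consider the part $\mathscr{B}$ of this complex over $\CC^M$ that has weight $(1^M)$ and degree $\sigma$. We must show that $\mathscr{B}$ has homology only in bar degree $\sigma$.

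The complex $\mathscr{B}$ has a basis of elements $[v_{X_1}|\cdots|v_{X_p}]$, where the $X_k$ are non-empty standard tableaux whose sets of entries partition $\{1,\dots,M\}$. Listing the blocks of $X_1,\dots,X_p$ in order gives a sequence of $\sigma$ blocks, which we call the \emph{word} of the basis element. For a block $T$, put
\[
\omega(T):=\sum_{k=1}^M|T_{\leq k}| .
\]
Applying $\omega$ to each block of the word gives a vector in $\mathbb{Z}^\sigma$, which we call the \emph{key}. We order keys lexicographically.

A term of the differential replaces two adjacent entries $v_T\,|\,v_U$ by some $v_X$ that occurs in $v_Tv_U$. If $X=T*U$, the word does not change. If $X\neq T*U$, then by Lemma \ref{tri}(1) some block of $T$ differs from the block of $X$ with the same index. Let $m$ be the first such index. The same lemma gives $T^m_{\leq k}\subseteq X^m_{\leq k}$ for all $k$, and at least one inclusion is strict. Hence $\omega(X^m)>\omega(T^m)$, and the key increases.

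So the keys define a finite filtration of $\mathscr{B}$, whose associated graded complex is a direct sum of complexes indexed by words. Fix a word, and call one of its $\sigma-1$ gaps nested if the two neighbouring blocks form a nested pair. The basis elements with this word are obtained by placing bars in all the gaps that are not nested, and in an arbitrary subset of the nested gaps. The graded differential is a sum of terms, each deleting one bar from a nested gap. By Lemma \ref{tri}(2), all these terms have non-zero coefficients.

Suppose that the word has a nested gap. The elements without a bar in this gap span a subcomplex, and deleting this bar maps the span of the other elements isomorphically onto it. Hence the complex of this word is the cone of an isomorphism, and it is acyclic. If the word has no nested gap, its complex is one-dimensional and lies in bar degree $\sigma$. This proves the proposition.
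\end{proof}

\section{Koszul cycles in the spinor representation}\label{SecSpin}

We first consider Types I$'$ and II$'$. In Type I$'$, let $V$ be an orthogonal space of dimension $m=d-1$. In Type II$'$, let $V$ be a symplectic space of dimension $m=2d-2$. Let $G$ be the isometry group of $V$, and let $(b_{kl})$ be the invariant tensor given by the form. Transposing the fundamental theorems gives
\[
R=\Lambda(E\otimes V)^G,\qquad x_{ij}=\sum_{k,l}b_{kl}\,\theta_{ik}\theta_{jl},
\]
where the $\theta_{ik}$, for $1\leq i\leq N$ and $1\leq k\leq m$, are the standard generators of the exterior algebra. Put $\Theta_i:=\theta_{i1}\cdots\theta_{im}$. Then $x_{ij}\Theta_i=0$, and $G$ acts on $\Theta_i$ by the determinant. So $\Theta_1\cdots\Theta_s\in R$ whenever $\varepsilon$ divides $s$.

\begin{nota}
Let $\lambda\in\PP_\sigma$ correspond to the sequence $a_1>\dots>a_s$, where $s=\varepsilon\sigma$, and take $N$ large. We define
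\[
D_\lambda:=\{(i,j)\,:\,1\leq i\leq s,\ \ i+\varepsilon-1\leq j\leq i+a_i\},
\qquad
\zeta_\lambda:=\Theta_1\cdots\Theta_s\prod_{(i,j)\in D_\lambda}\xi_{ij}\in K .
\]
We write $g_r$ for a permutation matrix that sends $i$ to $i+r$ for all the indices $i$ under consideration.
\end{nota}

\begin{lemma}\label{cycles}
The element $\zeta_\lambda$ is a cycle and is not a boundary. It is a highest weight vector of weight $\lambda$. If $\lambda=\mu*\nu$, where $\mu\in\PP_\tau$ has rank $r$, then
\begin{equation}\label{prod}
\zeta_\mu\cdot g_r(\zeta_\nu)=\pm\zeta_\lambda .
\end{equation}
\end{lemma}

\begin{proof}
The $\xi_{ij}$ with $j\geq i+\varepsilon-1$ form a basis of $\p$; call such pairs $(i,j)$ allowed. The sequence $i+a_i$ is weakly decreasing, and all its terms are at least $s$. Hence $D_\lambda$ is a lower set among the allowed pairs, for the componentwise order, and it contains every allowed pair with $j\leq s$.

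Each $(i,j)\in D_\lambda$ has $i\leq s$, so $\partial\zeta_\lambda=0$. In any boundary, the coefficient of $\prod_{D_\lambda}\xi_{ij}$ lies in the ideal generated by the $x_{ij}$ with $(i,j)$ allowed and not in $D_\lambda$. All such pairs have $j>s$. Setting $\theta_{jk}=0$ for $j>s$ therefore kills this ideal, but it does not kill $\Theta_1\cdots\Theta_s$. So $\zeta_\lambda$ is not a boundary.

The raising operators of $\mathfrak{gl}(E)$ annihilate $\Theta_1\cdots\Theta_s$. They also annihilate $\prod_{D_\lambda}\xi_{ij}$, because $D_\lambda$ is a lower set. An index $i\leq s$ occurs in $\zeta_\lambda$ exactly
\[
m+(i-1)+a_i+2(2-\varepsilon)=\lambda_i
\]
times. An index $j>s$ occurs $\#\{i\leq s: i+a_i\geq j\}=\lambda_j$ times. Finally, $D_\lambda$ is the disjoint union of $D_\mu$ and $D_\nu+(r,r)$, which gives \eqref{prod}.
\end{proof}

\begin{prop}\label{fourtypes}
In Types {\rm I}, {\rm II}, {\rm I}$'$ and {\rm II}$'$, the algebra $H$ is a hook algebra on $\PP_1$, and $H_\lambda$ lies in homological degree $i(\lambda)$.
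\end{prop}

\begin{proof}
Property (H1) and the homological degrees follow from Theorem \ref{JPW}, Equation \eqref{strand} and Remark \ref{transp}. In Types I$'$ and II$'$, Lemma \ref{cycles} shows that the class of $\zeta_\lambda$ generates $H_\lambda$. So \eqref{prod} gives (H2). Transposition then gives (H2) in Types I and II.
\end{proof}

\begin{rema}\label{extremal}
Let $\lambda=\mu*\nu$, where $\mu$ and $\nu$ are self-conjugate partitions of even rank, and let $r$ be the rank of $\mu$. By \eqref{LR}, a non-zero equivariant map $\pi:\Sch_\mu E\otimes\Sch_\nu E\to\Sch_\lambda E$ is unique up to a scalar. Let $y_\mu,y_\nu,y_\lambda$ be highest weight vectors. Equation \eqref{prod}, in Type I$'$ with $d=2$, shows that
\[
\pi\big(y_\mu\otimes g_r(y_\nu)\big)\in\CC^\times y_\lambda .
\]
\end{rema}

\section{The spinor-oscillator representation and Type III}\label{SecOsc}

In this section $\p=\Sym^2E$ and $d=2n+2$, and the sets $\PP_\sigma$ are those of Type III$'$. The case $n=0$ is Type I with $d=2$, so we assume that $n\geq1$. For an $S$-module $B$ we write $H(B):=\Tor^S(B,\CC)$.

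Let $C\subseteq\Sym(E)=\CC[z_1,\dots,z_N]$ be the second Veronese ring, and let
\[
F:=\Lambda(E\otimes\CC^{2n})^{\Sp(2n)}.
\]
The ring $F$ is of Type II$'$. We keep the notation $\Theta_i$, and we denote the generators of $F$ by $f_{ij}$. As a $\GL(E)$-module, $F$ is multiplicity free, and its summands $\Sch_\kappa E$ satisfy $\kappa_1\leq2n$. We make $B:=C\otimes F$ into an $S$-algebra by
\[
x_{ij}\mapsto z_iz_j+f_{ij}.
\]
For $\lambda=(a+2n\,|\,a)\in\PP_\sigma$ of rank $s$, put $\lambda^\circ:=(a\,|\,a)$. Then $\lambda=\lambda^\circ+((2n)^s)$.

\begin{lemma}\label{HB}
Let $\lambda\in\PP_\sigma$ have at most $N$ rows. The $\lambda$-isotypic component $H(B)_\lambda$ is irreducible and lies in homological degree $i(\lambda)$. If $\lambda=\mu*\nu$, where $\mu$ has even rank, then the component $H(B)_\mu\otimes H(B)_\nu\to H(B)_\lambda$ of the product is non-zero.
\end{lemma}

\begin{proof}
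Filter the Koszul complex $B\otimes\Lambda(\p)$ by the degree in $F$. This filtration is finite, equivariant and multiplicative. The first page of its spectral sequence is the algebra $\mathscr{E}=H(C)\otimes F$. By Theorem \ref{JPW}, $H(C)$ is the sum of the $\Sch_\gamma E$ over all $\gamma=(c\,|\,c)$ of even rank, and $\Sch_\gamma E$ lies in homological degree $|c|$.

Write $\lambda=(a+2n\,|\,a)$, with rank $s$. Suppose that $\Sch_\lambda E$ occurs in a summand $\Sch_\gamma E\otimes\Sch_\kappa E$ of $\mathscr{E}$. Then
\[
\gamma\subseteq\lambda,\qquad \lambda_k\leq\gamma_k+\kappa_1\leq\gamma_k+2n\quad\text{for all }k.
\]
Since $\lambda_s\geq s+2n$, the rank of $\gamma$ is exactly $s$. Comparing columns gives $c_k\leq a_k$, and comparing rows gives $c_k\geq a_k$. Hence $\gamma=\lambda^\circ$. The skew shape $\lambda/\gamma$ has $2ns$ boxes in $s$ rows, so $\kappa$ has $2ns$ boxes and at most $s$ rows. This forces $\kappa=((2n)^s)$, and then $c^\lambda_{\gamma,\kappa}=1$.

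It follows that $\mathscr{E}_\lambda$ is irreducible. It has the highest weight vector
\[
w_\lambda:=y_{\lambda^\circ}\otimes\Theta_1\cdots\Theta_s,
\]
where $y_{\lambda^\circ}$ is a highest weight vector of $H(C)_{\lambda^\circ}$. The differentials are equivariant and change the homological degree, so $\mathscr{E}_\lambda$ survives to the last page. This proves the first assertion.

Let $r$ be the rank of $\mu$. In $\mathscr{E}$ we have
\[
w_\mu\cdot g_r(w_\nu)=\big(y_{\mu^\circ}\cdot g_r(y_{\nu^\circ})\big)\otimes\Theta_1\cdots\Theta_s .
\]
By Proposition \ref{fourtypes}, $H(C)$ is a hook algebra. By Remark \ref{extremal}, the component of the above product in $H(C)_{\lambda^\circ}\otimes F$ is thus a non-zero multiple of $w_\lambda$. So the map $\mathscr{E}_\mu\otimes\mathscr{E}_\nu\to\mathscr{E}_\lambda$ is non-zero. All three modules survive, so the same holds on the last page. The last page is the associated graded algebra of $H(B)$, and the second assertion follows.
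\end{proof}

To extract $R$ from $B$, we use the Lie algebra
\[
\mathfrak{g}:=\mathfrak{sp}(2N)=\p^*\oplus\mathfrak{gl}(E)\oplus\p .
\]
It acts on $C$ as the dual partner of $\mathrm{O}(1)$ in a Weyl algebra, and on $F$ as the dual partner of $\Sp(2n)$ in a Clifford algebra \cite{Howe}. The abelian subalgebra $\p$ acts on $C$ by multiplication by the $z_iz_j$, and on $F$ by multiplication by the $f_{ij}$. The action of $\mathfrak{gl}(E)$ is the natural one, shifted by $\frac12\operatorname{tr}$ on $C$ and by $-n\operatorname{tr}$ on $F$. Thus $B$ is a $\mathfrak{g}$-module, and $H(B)$ is the Lie algebra homology $H_*(\p,B)$.

The centre of $U(\mathfrak{g})$ preserves the graded pieces of $B$, which are finite dimensional. Hence $B=\bigoplus_\chi B_\chi$, where $B_\chi$ has generalized infinitesimal character $\chi$. For a partition $\lambda$ with at most $N$ rows, let $\chi_\lambda$ be the infinitesimal character of the generalized Verma module induced from $\Sch_\lambda E\otimes\det^{\frac12-n}$, with $\p^*$ acting by zero. It is given, up to permutations and sign changes, by the vector
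\begin{equation}\label{infchar}
\big(\lambda_k-k+\tfrac12-n\big)_{1\leq k\leq N}.
\end{equation}
The Casselman--Osborne theorem (\cite{CO}; see \cite[Chapter IV]{KV} for the parabolic version) says that $\Sch_\lambda E$ can occur in $H(B_\chi)$ only if $\chi=\chi_\lambda$.

\begin{prop}\label{typeIII}
The summand $B_{\chi_\varnothing}$ is the image of $S$ in $B$, and it is isomorphic to $S/I_{(d,d)}$. In Types {\rm III} and {\rm III}$'$, the algebra $H$ is a hook algebra on $\PP_1$, and $H_\lambda$ lies in homological degree $i(\lambda)$.
\end{prop}

\begin{proof}
We first determine when $\chi_\lambda=\chi_\varnothing$. This happens exactly when the entries of the strictly decreasing vector \eqref{infchar} have the absolute values
\[
n+\tfrac12,\ n+\tfrac32,\ \dots,\ n+N-\tfrac12 .
\]
Write the positive entries as $a_k+n+\frac12$, where $a_1>\dots>a_s\geq0$. The condition then says that $\lambda_k-k=a_k+2n$ for $k\leq s$, and that
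\[
\{\lambda_k-k\,:\,s<k\leq N\}=\{-1,\dots,-N\}\setminus\{-1-a_1,\dots,-1-a_s\}.
\]
By \cite[I.(1.7)]{Macdonald}, this means that $\lambda=(a+2n\,|\,a)$. Such a partition has $|\lambda|\equiv s\pmod 2$, and only partitions of even size occur in $H(B)$. Therefore
\[
H(B_{\chi_\varnothing})=\bigoplus_{\sigma\geq0}\bigoplus_{\lambda\in\PP_\sigma}H(B)_\lambda .
\]
Lemma \ref{HB} now gives
\[
\Tor_0^S(B_{\chi_\varnothing},\CC)=\CC,\qquad\Tor_1^S(B_{\chi_\varnothing},\CC)=\Sch_{(d,d)}E .
\]
So $B_{\chi_\varnothing}$ is generated by $1$ as an $S$-module, and the annihilator of $1$ is $I_{(d,d)}$.

Thus $R$ is both a subalgebra and an $S$-module summand of $B$. Consequently $H$ is the subalgebra $H(B_{\chi_\varnothing})$ of $H(B)$. Lemma \ref{HB} and Equation \eqref{strand} give (H1), (H2) and the homological degrees in Type III$'$. Type III follows by transposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainA}]
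Propositions \ref{fourtypes} and \ref{typeIII} give the decomposition of $H$, and show that $H$ is a hook algebra in all six types. By Proposition \ref{Koszul}, it is Koszul.
\end{proof}

\section{Poincar\'e series}\label{SecPoin}

We grade $\Tor^K(\CC,\CC)$ by total homological degree and by internal degree, and we write $P^K(t,u)$ for its Hilbert series. The following lemma is standard.

\begin{lemma}\label{RK}
We have $P^R(t,u)=(1+tu)^{\dim\p}\,P^K(t,u)$.
\end{lemma}

\begin{proof}
Let $R\langle X\rangle$ be the acyclic closure of $\CC$ over $R$. It is a minimal resolution, by the theorem of Gulliksen and Schoeller \cite[Theorem 6.3.5]{AvIFR}. Since $d\geq2$, the variables of homological degree one generate $R\langle X_1\rangle=K$. So $R\langle X\rangle=K\langle X_{\geq2}\rangle$ is also a semifree resolution of $\CC$ over $K$. By minimality, $\Tor^R(\CC,\CC)=\CC\langle X\rangle$ and $\Tor^K(\CC,\CC)=\CC\langle X_{\geq2}\rangle$. The lemma follows, because $\CC\langle X_1\rangle=\Lambda(\p)$.
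\end{proof}

\begin{proof}[Proof of Theorem \ref{MainB}]
Filter the reduced bar complex of the dg algebra $K$ by bar degree. The filtration is finite in each internal degree, and it yields a spectral sequence
\[
\mathscr{E}^2_{p,i,j}=\Tor^H_p(\CC,\CC)_{i,j}\ \Longrightarrow\ \Tor^K_{p+i}(\CC,\CC)_j .
\]
Here $i$ and $j$ are the homological and internal degrees inherited from $H$. By Theorem \ref{MainA}, a term of the second page vanishes unless
\begin{equation}\label{line}
j-i=(d-1)p .
\end{equation}
The differential on page $k\geq2$ sends the position $(p,i,j)$ to $(p-k,\,i+k-1,\,j)$. If both positions satisfied \eqref{line}, we would have $k-1=(d-1)k$. This is impossible for $d\geq2$. Hence the spectral sequence collapses at the second page.

Let $h_\sigma(t,u)$ and $q_p(t,u)$ be the Hilbert series of $H^{(\sigma)}$ and of $\Tor^H_p(\CC,\CC)$ with respect to $(i,j)$. We have just shown that $P^K=\sum_pq_pt^p$. Since $H$ is Koszul, taking Euler characteristics in its bar complex gives
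\[
\Big(\sum_pq_p\,(-y)^p\Big)\Big(\sum_\sigma h_\sigma\,y^\sigma\Big)=1 .
\]
Setting $y=-t$, we obtain $P^K=\big(\sum_\sigma(-t)^\sigma h_\sigma\big)^{-1}$. The formula now follows from Lemma \ref{RK} and Theorem \ref{MainA}. Finally, $\Sch_\lambda E\neq0$ forces $a_1<N$, so the denominator has only finitely many terms.
\end{proof}

We finish with some consequences. Assume that $I_\alpha\neq0$, and let $g$ be the largest $\sigma$ such that $H^{(\sigma)}\neq0$. Table \ref{Tab} shows that $g=\lfloor(N-d+2)/2\rfloor$ in Types I and III, and that $g=N-2d+1$ in Type II. Recall that $\Ext_K(\CC,\CC)$ is the enveloping algebra of the part $\pi^{\geq2}(R)$ of the homotopy Lie algebra of $R$ \cite{AvLA}.

\begin{coro}
Let $\alpha$ be thin, with $I_\alpha\neq 0$.
\begin{enumerate}
\item If $\Tor^R_p(\CC,\CC)_j\neq0$, then $j=p+(d-2)\sigma$ for an integer $\sigma$ with $0\leq\sigma\leq p/2$.
\item The ring $R$ is Golod if and only if $g=1$.
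\item If $d\geq3$, then the enveloping algebra of $\pi^{\geq2}(R)$ is isomorphic to the Koszul dual $\Ext_H(\CC,\CC)$ of $H$. It is finitely presented and has global dimension $g$. In particular, the Yoneda algebra $\Ext_R(\CC,\CC)$ is finitely generated.
\end{enumerate}
\end{coro}

\begin{proof}
(1) A non-zero class in $\mathscr{E}^2_{\sigma,i,j}$ has $i\geq\sigma$. Its total degree $p=\sigma+i$ is therefore at least $2\sigma$, and \eqref{line} gives $j=p+(d-2)\sigma$. The factor $(1+tu)^{\dim\p}$ does not change $j-p$ and does not decrease $p$.

(2) If $g=1$, the formula of Theorem \ref{MainB} is Serre's upper bound, so $R$ is Golod. If $g\geq2$, then $H^{(1)}H^{(1)}=H^{(2)}\neq0$. But in the Koszul homology of a Golod ring, all products of classes of positive degree vanish.

(3) The dual of the above spectral sequence is multiplicative. So $\Ext_K(\CC,\CC)$ has a filtration whose associated graded algebra is $\Ext_H(\CC,\CC)$. For $d\geq3$, the relation $j=p+(d-2)\sigma$ recovers the filtration degree $\sigma$ from the bidegree $(p,j)$. Hence the two algebras are isomorphic. The Koszul dual of a finite dimensional Koszul algebra with top degree $g$ is finitely presented and has global dimension $g$. Finally, $\Ext_R(\CC,\CC)$ is generated by $\pi^{\geq2}(R)$ together with the finite dimensional space $\pi^1(R)$.
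\end{proof}

\end{document}
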